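\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}^{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Pairs of projective structures with the same monodromy]{Connected components of the space of pairs of projective structures with the same monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

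\begin{abstract}
It is classical that a projective structure on a compact Riemann surface is determined by its monodromy. This fails once the Riemann surface is allowed to vary. In this paper, we study the space of all pairs of distinct marked projective structures, on a closed surface of genus $g\geq2$, which have the same orientation and the same monodromy. We prove that every such pair can be deformed, with the two monodromies kept equal, into a Fuchsian structure and one of its graftings. We also prove that the space has exactly $2^{2g}$ connected components if $g\geq3$, and $32$ if $g=2$. In particular, for $g\geq3$ the pairs with the same $SL(2,\C)$ monodromy form a connected manifold. On every component, the projection to the product of Teichm\"{u}ller spaces is ramified.
\end{abstract}
\maketitle

\section{Introduction}

A basic question about a linear ODE on a Riemann surface is how far it is determined by its monodromy. For second order equations on a varying compact Riemann surface, the monodromy map is locally injective but not injective. The purpose of this paper is to find all connected components of its set of double points.

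\subsection{The monodromy map}

Throughout the paper, $S$ is a closed oriented surface of genus $g\geq2$, $\Gamma=\pi_{1}(S)$, and $\cT$ is the Teichm\"{u}ller space of $S$. We write $X\in\cT$ as $\HH/\rho_{X}(\Gamma)$, where $\HH$ is the upper half plane and $\rho_{X}$ is a Fuchsian representation. Given a holomorphic quadratic differential $Q$ on $X$, consider
\begin{equation}
y''(z)=\tfrac{1}{4}Q(z)y(z)\quad\text{in }\HH. \label{ode}
\end{equation}
The ratio $f$ of two independent solutions is called a developing map. It is locally injective and satisfies $f\circ\rho_{X}(\gamma)=\rho(\gamma)\circ f$ for a representation $\rho:\Gamma\to PSL(2,\C)$, the monodromy.

The pairs $C=(X,Q)$ are the marked projective structures on $S$ compatible with its orientation. They form a complex manifold $\cP$, which is biholomorphic over $\cT$ to $\cT\times\C^{3g-3}$. We denote the fiber over $X$ by $\cP_{X}$, and the conjugacy class of $\rho$ by $\hol(C)$. We refer to \cite{Dumas1} for background.\medskip

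\noindent\textbf{Theorem A.} \cite{Poincare,Hejhal,Earle,Hubbard} \emph{The representation $\rho$ is non-elementary and lifts to $SL(2,\C)$. The map $\hol$ is a local biholomorphism from $\cP$ to the character variety, and it is injective on each $\cP_{X}$.}\medskip

Gallo, Kapovich and Marden \cite{GKM} proved that every non-elementary liftable representation occurs. The standard source of non-injectivity is grafting. By a \emph{multicurve} we mean the isotopy class of a finite, possibly empty, union of disjoint essential simple closed curves. Parallel components are allowed, and we write disjoint unions additively. We identify $Z\in\cT$ with the Fuchsian structure $(Z,0)$. The structure $\Gr_{\alpha}Z$ is obtained by cutting $\HH$ along each lift $A$ of the geodesic representative of $\alpha$ and inserting a chain of $k$ copies of $\CP$ slit along $A$, where $k$ is the multiplicity of $A$.\medskip

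\noindent\textbf{Theorem B.} \cite{Goldman} \emph{The map $\alpha\mapsto\Gr_{\alpha}Z$ is a bijection from the set of multicurves onto the set of elements of $\cP$ with monodromy $\rho_{Z}$. The part of $\Gr_{\alpha}Z$ which develops into the lower half plane is a union of annuli, whose cores form $\alpha$.}

\subsection{Isomonodromic pairs}

The double points of $\hol$ form the space
\[
\cB=\{(C,C')\in\cP\times\cP\mid C\neq C',\ \hol(C)=\hol(C')\}.
\]
By Theorem A, $\cB$ is a complex manifold, and both projections $\cB\to\cP$ are local biholomorphisms. Theorem A also shows that a path of pairs with equal monodromies which starts in $\cB$ never meets the diagonal. We will use this without further mention.

Let $\Delta$ be the diagonal of $\cT\times\cT$, and let
\[
\Psi:\cB\to(\cT\times\cT)\setminus\Delta
\]
assign to a pair its two Riemann surfaces. Baba introduced the space of isomonodromic pairs and proved the following result.\medskip

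\noindent\textbf{Theorem C.} \cite[Theorem A]{Baba2} \emph{The map $\Psi$ is a complete local branched covering. In particular, every path in $(\cT\times\cT)\setminus\Delta$ has a lift, not necessarily unique, starting at any given point over its initial point.}\medskip

Baba also allows the two structures to have opposite orientations, and then the quasi-Fuchsian space is one connected component. He asked to what extent the components resemble the quasi-Fuchsian space, and he left open whether $\Psi$ is ramified at all. We study these questions for equal orientations. To our knowledge, it was not known whether $\cB$ has finitely many components, or whether each of them contains a pair with Fuchsian monodromy.

There is one evident invariant. Fix a spin structure on $S$ and regard $y$ in (\ref{ode}) as a section of $K_{X}^{-1/2}$. This gives a lift of $\rho$ to $SL(2,\C)$, the \emph{linear monodromy}, which depends continuously on $C$. The linear monodromies of a pair in $\cB$ differ by a character
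\[
\chi(C,C')\in\operatorname{Hom}(\Gamma,\{\pm1\}),
\]
and $\chi$ is locally constant on $\cB$.

\subsection{Connected components and grafting}

Our main result is the following.

\begin{theorem}
\label{main}If $g\geq3$, then $\chi$ induces a bijection from the set of connected components of $\cB$ onto $\operatorname{Hom}(\Gamma,\{\pm1\})$. Thus $\cB$ has exactly $2^{2g}$ components. If $g=2$, then $\cB$ has exactly $32$ components.
\end{theorem}

The proof has two steps. The first is to deform the common monodromy of an arbitrary pair to a Fuchsian representation. The second is to compare the pairs with Fuchsian monodromy. The difficulty in the first step is that $\hol$ is not a covering map \cite{Hejhal}, so a path of representations need not lift to either structure.

We call $\rho$ \emph{purely loxodromic} if $\rho(\gamma)$ is loxodromic (possibly hyperbolic) for every $\gamma\neq1$. Fuchsian representations have this property.

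\begin{theorem}[=Theorem \ref{thm-deform}]
\label{main2}Let $\rho^{\ast}:\Gamma\to PSL(2,\C)$ be a purely loxodromic representation which lifts to $SL(2,\C)$. Then every connected component of $\cB$ contains a pair with monodromy $\rho^{\ast}$.
\end{theorem}

\begin{theorem}[=Theorem \ref{thm-class}]
\label{main3}Every component of $\cB$ which contains a pair with monodromy $\rho_{Z}$, $Z\in\cT$, contains $(Z,\Gr_{F}Z)$ for some multicurve $F$. If $g\geq3$, one can take $F=c$ or $F=2c$ with $c$ a nonseparating curve, and there is exactly one such component for each value of $\chi$. If $g=2$, there are exactly $32$ such components.
\end{theorem}

Theorem \ref{main} is the combination of Theorems \ref{main2} and \ref{main3}. For $g\geq3$, it says in particular that analytic continuation acts doubly transitively on the sheets of the linear monodromy map. Here are two consequences.

\begin{corollary}
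\label{cor}(i) Any $(C,C')\in\cB$ is joined to $(C',C)$ by a path in $\cB$.

(ii) Let $g\geq3$, let $c$ be an essential simple closed curve, and let $\Phi$ be a holomorphic function on $\cP$ with $\Phi(\Gr_{2c}Z)=\Phi(Z)$ for all $Z\in\cT$. Then $\Phi(C)$ depends only on the linear monodromy of $C$.
\end{corollary}

We also answer the question on ramification.

\begin{theorem}[=Theorem \ref{thm-ram}]
\label{main4}The map $\Psi$ has a critical point in every component of $\cB$. At such a point, $\hol(\cP_{X})$ and $\hol(\cP_{X'})$ meet non-transversally.
\end{theorem}

In Section 2, we let the two Riemann surfaces of a pair collapse to one, and prove that the two equations blow up with the same leading term. In Section 3, we use this limit to cut both structures into polygons with the same vertices, and we prove Theorem \ref{main2} by moving the vertices. Theorem \ref{main3} and Corollary \ref{cor} are proved in Section 4.\medskip

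Let us finally compare our results with earlier work. Baba \cite{Baba1} proved that two structures with the same generic monodromy are related by a finite sequence of graftings and inverse graftings. There the monodromy is fixed. Here it moves, no genericity is assumed, and for $g\geq3$ grafting along one curve is enough. In \cite{Baba3}, Baba constructed infinitely many isomonodromic pairs over two given Riemann surfaces.

Several of our tools have well-known precedents. The relation between large Schwarzian derivatives and measured foliations was studied by Dumas \cite{Dumas2}, and it is central in \cite{Baba2}. The gluing of polygons and strips in Section 3 is modeled on \cite{FG,GMN,GM}, and the deformation of a polygon through its asymptotic values goes back to Nevanlinna \cite{Nevanlinna}. Ito \cite{Ito} and Calsamiglia, Deroin and Francaviglia \cite{CDF} showed that grafting $\Gr_{\alpha}Z$ along a curve which crosses $\alpha$ resolves the crossings, in the sense of Luo \cite{Luo}. Lemma \ref{lem-graft} is a continuous version of their result, which can be applied to two structures at once.

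\section{Collapse of two Riemann surfaces}

In this section, we consider a sequence $(C_{n},C_{n}')\in\cB$, where $C_{n}=(X_{n},Q_{n})$ and $C_{n}'=(X_{n}',Q_{n}')$, such that
\begin{equation}
X_{n}\to Y\quad\text{and}\quad X_{n}'\to Y\quad\text{in }\cT. \label{collapse}
\end{equation}
We denote the common monodromy by $\rho_{n}$, and we write $\|Q\|=\int|Q|$.

\begin{lemma}
\label{lem-blow}We have $R_{n}:=\max\{\|Q_{n}\|,\|Q_{n}'\|\}^{1/2}\to\infty$.
\end{lemma}

\begin{proof}
Otherwise a subsequence converges to a pair $(C,C')\in\cP_{Y}\times\cP_{Y}$ with equal monodromies. By Theorem A, $C=C'$ and $\hol$ is injective near $C$. This contradicts $C_{n}\neq C_{n}'$.
\end{proof}

\begin{theorem}
\label{thm-ram}The map $\Psi$ has a critical point in every component $\cQ$ of $\cB$.
\end{theorem}

\begin{proof}
Suppose not. By Theorem C, $\Psi|_{\cQ}$ is a local biholomorphism with the path lifting property, so it is a covering map. Since $\Delta$ has complex codimension $3g-3\geq3$, the target is simply connected, and $\Psi|_{\cQ}$ is biholomorphic. Its inverse is a holomorphic section of $\cP\times\cP\cong\cT\times\cT\times\C^{6g-6}$, defined outside $\Delta$. This section extends across $\Delta$ by Hartogs' theorem, which contradicts Lemma \ref{lem-blow}.
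\end{proof}

The differential of $\hol$ identifies $\ker d\Psi$ with the intersection of the tangent spaces of $\hol(\cP_{X})$ and $\hol(\cP_{X'})$. So Theorem \ref{main4} is proved.

We return to (\ref{collapse}) and normalize so that $\rho_{X_{n}},\rho_{X_{n}'}\to\rho_{Y}$. After passing to a subsequence,
\[
R_{n}^{-2}Q_{n}\to q,\qquad R_{n}^{-2}Q_{n}'\to q'
\]
locally uniformly in $\HH$. Here $q,q'$ are holomorphic quadratic differentials on $Y$ with $\max\{\|q\|,\|q'\|\}=1$. The main result of this section is the following.

\begin{theorem}
\label{thm-same}We have $q=q'$.
\end{theorem}

We first prove two estimates. They are stated for $(C_{n},q)$, and they hold equally for $(C_{n}',q')$. Choose diffeomorphisms $\phi_{n}$ of $\HH$ which conjugate $\rho_{Y}$ to $\rho_{X_{n}}$ and tend to the identity in $C_{loc}^{1}$. Through $\phi_{n}$, we regard curves on $Y$ as curves on $X_{n}$.

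A \emph{closed trajectory} of direction $\theta$ is a simple closed curve which avoids the zeros of $q$ and along which $\arg\sqrt{q}\equiv\theta$ mod $\pi$. The directions $0$ and $\pi/2$ are called horizontal and vertical. A smooth path $c:[0,1]\to\HH$ avoiding the zeros, together with a branch of $\sqrt{q}$ on it, is \emph{ascending} if
\[
\omega(t):=\sqrt{q(c(t))}\,\dot{c}(t)\quad\text{satisfies}\quad\re\omega>0.
\]
Let $f$ be a developing map of $C_{n}$. For $a\in\CP$, let $y_{a}=(f-a)/\sqrt{f'}$, with $y_{\infty}=1/\sqrt{f'}$. These functions solve (\ref{ode}). Along an ascending path, put
\[
u_{a}(t)=\frac{2}{R_{n}\sqrt{q(c(t))}}\,\frac{y_{a}'}{y_{a}}(\phi_{n}(c(t))).
\]
For fixed $t$, the map $a\mapsto u_{a}(t)$ is M\"{o}bius. Along $\phi_{n}\circ c$ we have
\begin{equation}
\frac{d}{dt}\log\frac{f-a}{f-b}=\frac{R_{n}}{2}\,\omega\,(u_{a}-u_{b})(1+o(1)), \label{dlog}
\end{equation}
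where the factor $1+o(1)$ does not depend on $a,b$.

\begin{lemma}
\label{lem-wkb}Let $c$ be ascending and let $\varepsilon>0$ be small. The following hold for large $n$.

(i) If $|u_{a}(0)-1|\leq\varepsilon$, then $|u_{a}-1|\leq\varepsilon$ on $[0,1]$ and $|u_{a}(1)-1|\leq\varepsilon/2$. If $|u_{a}(1)+1|\leq\varepsilon$, then $|u_{a}+1|\leq\varepsilon$ on $[0,1]$ and $|u_{a}(0)+1|\leq\varepsilon/2$.

(ii) Suppose $c$ is one period of a lift of a closed trajectory, with $c(1)=\rho_{Y}(\gamma)c(0)$. Then $\rho_{n}(\gamma)$ is loxodromic. Its repelling and attracting fixed points $a^{-},a^{+}$ satisfy $|u_{a^{-}}-1|\leq\varepsilon$ and $|u_{a^{+}}+1|\leq\varepsilon$ on $[0,1]$.
\end{lemma}

\begin{proof}
(i) By (\ref{ode}), $u=u_{a}$ satisfies the Riccati equation
\[
\dot{u}=\frac{R_{n}}{2}\left(\omega(1-u^{2})+o(1)\right),
\]
uniformly for $|u|\leq2$. Write $u=1+v$. For $\varepsilon/2\leq|v|\leq\varepsilon$, we get
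\[
\frac{d}{dt}|v|^{2}=R_{n}\left(-|v|^{2}\re(\omega(2+v))+o(1)\right)\leq-\delta R_{n},
\]
where $\delta>0$ is independent of $n$. This proves the first assertion. The second follows by reversing the path and the sign of $\sqrt{q}$.

(ii) Let $A=\rho_{X_{n}}(\gamma)$. Then $y_{\rho_{n}(\gamma)a}(Az)$ is a constant multiple of $A'(z)^{1/2}y_{a}(z)$. Hence
\[
u_{\rho_{n}(\gamma)a}(1)=(1+o(1))u_{a}(0)+o(1).
\]
By (i), $\rho_{n}(\gamma)^{-1}$ maps the closed disc $\{a:|u_{a}(0)-1|\leq\varepsilon\}$ into its interior. So $\rho_{n}(\gamma)$ is loxodromic and $a^{-}$ lies in this disc. Likewise $|u_{a^{+}}(1)+1|\leq\varepsilon$. Now apply (i) again.
\end{proof}

Let $L_{n}(\gamma)$ be twice the logarithm of the spectral radius of a lift of $\rho_{n}(\gamma)$ to $SL(2,\C)$. For a non-vertical closed trajectory $\gamma$, Lemma \ref{lem-wkb} (ii) and (\ref{dlog}) give
\begin{equation}
\lim_{n\to\infty}\frac{L_{n}(\gamma)}{R_{n}}=\int_{\gamma}|\re\sqrt{q}|. \label{exact}
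\end{equation}

\begin{lemma}
\label{lem-upper}For every piecewise smooth loop $c$ on $Y$,
\[
\limsup_{n\to\infty}\frac{L_{n}(c)}{R_{n}}\leq\int_{c}|\re\sqrt{q}|.
\]
The loop may pass through zeros, and $q\equiv0$ is allowed.
\end{lemma}

\begin{proof}
Along a lift of $c$, the vector $V=(y,2y'/R_{n})^{t}$ satisfies $\dot{V}=\frac{R_{n}}{2}A_{n}(t)V$. Here $A_{n}$ converges uniformly to a piecewise continuous matrix $A$ with eigenvalues $\pm\omega(t)$. Given $\delta>0$ and $t_{0}$, there is a Hermitian norm with
\[
\re\langle A(t_{0})V,V\rangle\leq(|\re\omega(t_{0})|+\delta)|V|^{2}.
\]
The same norm satisfies $\re\langle A_{n}(t)V,V\rangle\leq(|\re\omega(t)|+2\delta)|V|^{2}$ for $t$ near $t_{0}$ and large $n$. We cover the loop by finitely many such intervals and apply Gronwall's inequality. The changes of norm and the deck transformation contribute a bounded factor. Letting $n\to\infty$ and then $\delta\to0$ proves the lemma.
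\end{proof}

\noindent\textbf{Theorem D.} \cite{Masur,KMS} \emph{Let $q\neq0$ be a holomorphic quadratic differential on $Y$. The directions of closed trajectories are dense. For almost every $\theta$, the foliation in direction $\theta$ has no saddle connection and is uniquely ergodic.}\medskip

We use this as follows. Let $\|q\|=1$ and let $\theta$ be as in the last sentence. Take closed trajectories $\gamma_{k}$ whose directions tend to $\theta$. Every limit of their normalized length measures comes from a transverse invariant measure of the foliation in direction $\theta$. Hence
\begin{equation}
\text{the curves }\gamma_{k}\text{ equidistribute with respect to the area }|q|. \label{equi}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-same}]
By symmetry we may assume $\|q'\|\leq\|q\|=1$. Take $\gamma_{k}$ as in (\ref{equi}), with $\theta$ not vertical. Let $U_{r}$ be the $r$-neighborhood of the zeros of $q$ in the flat metric of $q$.

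Replace each passage of $\gamma_{k}$ through $U_{r}$ by a homotopic path of $|q'|^{1/2}$-length at most $1$. This is possible for small $r$. Each passage is followed by a segment of length at least $r$ in $U_{2r}\setminus U_{r}$. So, by (\ref{equi}), the number of passages per unit length is $O(r)$ as $k\to\infty$.

Now apply (\ref{exact}) to $C_{n}$ and $\gamma_{k}$, and Lemma \ref{lem-upper} to $C_{n}'$ and the modified loop. The numbers $L_{n}$ are the same in both cases. Dividing by the length of $\gamma_{k}$, and letting $k\to\infty$ and then $r\to0$, we obtain
\[
|\cos\theta|\leq\int_{Y}\left|\re\left(e^{i\theta}\sqrt{q'/q}\right)\right||q|.
\]
This holds for almost every $\theta$, hence for $\theta=0$. By the Cauchy--Schwarz inequality,
\[
1\leq\int_{Y}\left|\re\sqrt{q'/q}\right||q|\leq\int_{Y}|q'|^{1/2}|q|^{1/2}\leq\|q'\|^{1/2}\leq1.
\]
Therefore $\sqrt{q'/q}$ is real and has modulus one. That is, $q'=q$.
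\end{proof}

\section{Deformation of the common monodromy}

The purpose of this section is to prove the following result.

\begin{theorem}
\label{thm-deform}Let $\cQ$ be a component of $\cB$, and let $\rho^{\ast}$ be purely loxodromic and liftable to $SL(2,\C)$. Then $\cQ$ contains a pair with monodromy $\rho^{\ast}$.
\end{theorem}

By Theorem C, $\Psi(\cQ)=(\cT\times\cT)\setminus\Delta$. So $\cQ$ contains a sequence satisfying (\ref{collapse}). For $\gamma\neq1$, the function $\operatorname{tr}^{2}\rho(\gamma)$ is holomorphic and nonconstant on $\cP$. By Baire's theorem, purely loxodromic monodromies are dense in $\cP$, and hence in $\cB$. Thus we may assume that every $\rho_{n}$ is purely loxodromic. Let $q=q'$ be the limit given by Theorem \ref{thm-same}. We always use $\rho_{n}$-equivariant developing maps for both structures.

\subsection{Decomposition into polygons}

Let $d$ be the length of the shortest saddle connection of $q$. The middle half of any horizontal segment of length $d$ contains a point at distance at least $d/8$ from the zeros. Apply (\ref{equi}) with $\theta\in(0,\pi/2)$. For large $k$, the curve $\gamma_{k}$ passes very close to every point, and its direction is bounded away from the horizontal. So we can fix a closed trajectory $\gamma$, with direction in $(0,\pi/2)$, which crosses every horizontal segment of length $d$.

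We orient $\gamma$ and call its left and right banks the banks $1$ and $2$. They give the two ends of $\Sigma=S\setminus\gamma$. The surface $\Sigma$ may be disconnected.

The horizontal segments in $\Sigma$ which join $\gamma$ to $\gamma$ and avoid the zeros form finitely many parallel families. Choose one segment $e$ in each family, and call it an \emph{edge}. Every horizontal saddle connection crosses $\gamma$. Hence each component of the complement of the edges in $\Sigma$ is a disc containing exactly one zero, together with its horizontal prongs up to $\gamma$. We regard this component as an ideal \emph{polygon}. It has one vertex for each prong, so at least three, and each vertex lies at one of the two ends of $\Sigma$.

We need two properties of this decomposition. First, in the universal cover, two different prongs of one zero form a geodesic of the flat metric. Geodesics are unique there, so
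\begin{equation}
\text{the vertices of a lifted polygon lie on distinct lifts of }\gamma. \label{distinct}
\end{equation}
Second, let $n_{je}\in\{0,1,2\}$ be the number of endpoints of $e$ on the bank $j$. The vertical widths $h_{e}$ of the families satisfy
\begin{equation}
\sum_{e}n_{1e}h_{e}=\sum_{e}n_{2e}h_{e}, \label{switch}
\end{equation}
because both sides equal $\int_{\gamma}|\im\sqrt{q}|$. Therefore (\ref{switch}) also has a solution in positive integers. From now on, $(h_{e})$ denotes such a solution.

Let $\rho$ be any purely loxodromic representation. A vertex $v$ of a lifted polygon lies on a lift of $\gamma$, which corresponds to a conjugate $\gamma_{v}$ of $\gamma$. We define the \emph{value} $a_{v}\in\CP$ to be the attracting fixed point of $\rho(\gamma_{v})$ if $v$ is on the bank $1$, and the repelling fixed point if $v$ is on the bank $2$. The values at the vertices of one polygon are distinct. Indeed, by (\ref{distinct}) the elements $\gamma_{v}$ do not commute, while two M\"{o}bius maps with a common fixed point have a parabolic or trivial commutator.

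Now let $C$ be either $C_{n}$ or $C_{n}'$, with $n$ large. Along the lift $\tilde{\gamma}$ stabilized by $\gamma$, put
\[
w=\log\frac{f-a^{-}}{f-a^{+}},
\]
where $a^{\mp}$ are the fixed points of $\rho_{n}(\gamma)$. By Lemma \ref{lem-wkb} (ii) and (\ref{dlog}), both $\re w$ and $\im w$ are strictly increasing along $\tilde{\gamma}$. So $w(\tilde{\gamma})$ is a graph over the imaginary axis. It is invariant under a translation by $\ell$, where $\re\ell>0$ and $\im\ell>0$.

Put $w_{1}=w$ and $w_{2}=-w$. Cut $C$ along $\gamma$. To the bank $j$, attach the region to the right of $w_{j}(\tilde{\gamma})$, taken modulo $\ell$, with the developing map $e^{w_{j}}$. We obtain a projective structure $\hat{C}$ on $\Sigma$. We prolong each edge at both endpoints by horizontal rays in the coordinates $w_{j}$. Then $f$ tends to $a_{v}$ at every vertex $v$.

\begin{lemma}
\label{lem-edge}Let $n$ be large, and let $a,b$ be the values at the two vertices of a prolonged lifted edge. Then $W=\log\frac{f-a}{f-b}$ maps this edge homeomorphically onto the graph of a bounded continuous function over the real axis.
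\end{lemma}

\begin{proof}
It suffices to treat one lift of each edge. Suppose it runs from the lift $\tilde{\gamma}_{0}$ to the lift $\tilde{\gamma}_{1}$. Choose the branch of $\sqrt{q}$ which makes it ascending, and orient $\tilde{\gamma}_{0},\tilde{\gamma}_{1}$ so that they are ascending for this branch. The edge leaves $\tilde{\gamma}_{0}$ to the right and reaches $\tilde{\gamma}_{1}$ from the left. So $a$ is the repelling fixed point of $\tilde{\gamma}_{0}$, and $b$ is the attracting fixed point of $\tilde{\gamma}_{1}$.

By Lemma \ref{lem-wkb}, $|u_{a}-1|\leq\varepsilon$ and $|u_{b}+1|\leq\varepsilon$ on the original edge. Hence $\re W$ is strictly increasing there, by (\ref{dlog}).

Let $p$ be the endpoint on $\tilde{\gamma}_{1}$. Normalize so that $b=\infty$ and the other fixed point of $\tilde{\gamma}_{1}$ is $0$. At $p$ we have
\[
\frac{f}{f-a}=\frac{u_{a}-u_{\infty}}{u_{0}-u_{\infty}}=1+O(\varepsilon),
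\]
so $|a|<|f(p)|$. The prolongation develops onto the ray $\{sf(p):s\geq1\}$. Along this ray, $|f-a|$ increases strictly to infinity and $\arg(f-a)$ converges. The other endpoint is treated in the same way.
\end{proof}

We fix such an $n$, and write $C,C',\rho$ for $C_{n},C_{n}',\rho_{n}$. The structures $\hat{C}$ and $\hat{C}'$ are cut into polygons in the same way, and \emph{corresponding vertices have the same values}. We will need no other relation between their developing maps.

\subsection{Gluing parameters}

Let $\cV$ be the connected complex manifold of the following data:
\begin{itemize}
\item for each polygon, distinct numbers $a_{v}\in\C$ indexed by its vertices;
\item for each edge $e$, a number $x_{e}\in\C^{\ast}$.
\end{itemize}
Orient each side $\sigma$ of a polygon so that the polygon is on its left. If $\sigma$ runs from the value $a$ to the value $b$, put
\[
M_{\sigma}(\zeta)=\frac{\zeta-b}{\zeta-a},\qquad d_{\sigma}=b-a.
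\]
Each edge $e$ gives two sides $\sigma,\sigma^{\ast}$ with opposite orientations. A point of $\cV$ defines a flat $\CP$-bundle on $\Sigma$. The bundle is trivial over each polygon, and the fiber coordinates on the two sides of $e$ are related by
\begin{equation}
M_{\sigma}(\zeta)M_{\sigma^{\ast}}(\zeta^{\ast})=x_{e}. \label{glue}
\end{equation}
The maps (\ref{glue}) are exactly the M\"{o}bius maps which match the values at the two vertices of $e$. Thus a purely loxodromic representation gives a point of $\cV$, after we choose a lift of each polygon and a coordinate in which its values are finite. Let $p_{0},p_{1}\in\cV$ be the points given by $\rho,\rho^{\ast}$.

The monodromy around the end $j$ fixes the value at that end. We go around the end in the direction which leaves each polygon through a side near the initial vertex of this side. This is the direction of $\gamma$ for $j=1$, and of $\gamma^{-1}$ for $j=2$. In a coordinate in which the value is $\infty$, the monodromy has the form $\zeta\mapsto m_{j}\zeta+\text{const}$. Differentiating (\ref{glue}) at the vertex gives
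\begin{equation}
m_{j}=\prod_{\sigma\text{ starts at the end }j}\left(-x_{e}\,\frac{d_{\sigma^{\ast}}}{d_{\sigma}}\right), \label{mult}
\end{equation}
where $e$ is the edge of $\sigma$. Consequently $m_{1}/m_{2}=\mu^{2}$, where
\begin{equation}
\mu=\prod_{n_{1e}=2}x_{e}\prod_{n_{2e}=2}x_{e}^{-1}\prod_{\sigma\text{ from }1\text{ to }2}\frac{d_{\sigma^{\ast}}}{d_{\sigma}}. \label{mu}
\end{equation}
At $p_{0}$ and $p_{1}$, we have $m_{1}=m_{2}$ and $|m_{1}|>1$.

\begin{lemma}
\label{lem-path}There is a smooth path $p_{t}$, $0\leq t\leq1$, from $p_{0}$ to $p_{1}$ in $\cV$ along which $m_{1}=m_{2}\neq1$.
\end{lemma}

\begin{proof}
First we show that $\mu(p_{0})=\mu(p_{1})$. For any point of $\cV$, lift the flat bundle on the open surface $\Sigma$ to $SL(2,\C)$. Let $\lambda_{j}$ be the eigenvalue of the monodromy around the end $j$ on the line given by the value, so that $\lambda_{j}^{2}=m_{j}$. The sum of the two peripheral loops is zero in $H_{1}(\Sigma;\mathbb{Z}/2)$. Hence $\lambda_{1}/\lambda_{2}$ does not depend on the lift, and it is a continuous square root of $\mu^{2}$ on $\cV$. So it equals $\mu$ everywhere or $-\mu$ everywhere. At $p_{0}$ and $p_{1}$ we may use lifts of $\rho$ and $\rho^{\ast}$ defined on all of $\Gamma$, and for these $\lambda_{1}=\lambda_{2}$. This proves the claim.

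Next we show that the level set $\{\mu=\mu(p_{0})\}$ is a connected complex manifold. If some edge has both endpoints on the same bank, then (\ref{mu}) can be solved for its parameter $x_{e}$. The level set is then a graph over the remaining coordinates.

Otherwise the vertices of every polygon alternate between the two ends. Take a vertex $v$ with neighbors $v',v''$. As a function of $a_{v}$, $\mu$ is a nonzero multiple of $\big((a_{v}-a_{v'})/(a_{v}-a_{v''})\big)^{\pm1}$, and $a_{v'}\neq a_{v''}$. So the level set is a graph over a nonempty Zariski open subset of the space of the remaining coordinates. It is connected in both cases.

Finally, $\{m_{1}=1\}$ is a proper analytic subset of the level set which contains neither $p_{0}$ nor $p_{1}$. Its complement is connected.
\end{proof}

\subsection{Gluing projective structures}

An orientation preserving local embedding $f$ of a polygon, including its sides, into $\CP$ is called \emph{admissible} if it has the following properties.
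\begin{itemize}
\item[(a)] It has distinct limits $a_{v}\in\C$ at the vertices.
\item[(b)] Its extension to the closure of each side is injective.
\item[(c)] Each corner is a sector of positive angle.
\end{itemize}
Condition (c) means the following. In a M\"{o}bius coordinate in which $a_{v}=\infty$, the two sides develop near $v$ onto straight rays, and $\log f$ maps a neighborhood of $v$ homeomorphically onto the far part of the region between the logarithms of these rays. The angle is the limiting width of this region. By construction and Lemma \ref{lem-edge}, the developing maps of $\hat{C}$ and $\hat{C}'$ are admissible on every polygon.

Suppose that each polygon carries an admissible map. Along each side $\sigma$, choose a branch $w_{\sigma}$ of $\log M_{\sigma}(f)$. Then $w_{\sigma}(\sigma)$ is a simple curve with bounded imaginary part, running from $\re w=+\infty$ to $\re w=-\infty$. The polygon is attached to its lower side.

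We call $z_{e}\in\C$ \emph{allowed} if the curve $z_{e}-w_{\sigma^{\ast}}(\sigma^{\ast})$ lies strictly above $w_{\sigma}(\sigma)$ or coincides with it. Every $z_{e}$ with large imaginary part is allowed. For allowed $z_{e}$, insert the region between these two curves, with the developing map $M_{\sigma}^{-1}(e^{w})$, between the sides $\sigma$ and $\sigma^{\ast}$. Doing this for all edges gives a projective structure on $\Sigma$. Its flat bundle is given by (\ref{glue}) with $x_{e}=e^{z_{e}}$.

\begin{lemma}
\label{lem-end}Suppose $m_{j}\neq1$. Let $\zeta_{j}$ be a M\"{o}bius coordinate in which the value at the end $j$ is $\infty$ and the monodromy is $\zeta_{j}\mapsto m_{j}\zeta_{j}$. Let $\ell_{j}$ be the logarithm of $m_{j}$ whose imaginary part is the sum of the angles of the polygons and strips at this end. Then $\im\ell_{j}>0$. For large $K$, the function $w_{j}=\log\zeta_{j}(f)$ identifies a neighborhood of the end with
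\[
\{w:\im(w/\ell_{j})\leq-K\}/\ell_{j}\mathbb{Z}.
\]
\end{lemma}

\begin{proof}
A lift of the end is a periodic bi-infinite chain of sectors with vertex $\infty$. In the coordinate $w_{j}$, the rays separating consecutive sectors are, far to the right, graphs asymptotic to horizontal lines. Each sector corresponds to the region between two consecutive graphs. The picture is invariant under the translation by $\ell_{j}$, and there are finitely many sectors in one period. Hence, for large $K$, the graphs cut the half plane into regions, each of which corresponds homeomorphically to the far part of one sector. These correspondences fit together.
\end{proof}

If $\ell_{1}=\ell_{2}=\ell$, we can \emph{close} the surface. Take $\kappa\in\C$ with
\begin{equation}
\im(\kappa/\ell)<-2K. \label{kappa}
\end{equation}
Remove from both ends the parts where $\im(w_{j}/\ell)<\frac{1}{2}\im(\kappa/\ell)$, and identify the two boundary circles by $w_{1}+w_{2}=\kappa$. The result is a projective structure on $S$. Its flat bundle is obtained from the bundle on $\Sigma$ by the identification
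\begin{equation}
\zeta_{1}\zeta_{2}=e^{\kappa} \label{close}
\end{equation}
across $\gamma$. Here $\zeta_{1},\zeta_{2}$ are taken on the two sides of a fixed base point of $\gamma$. In a continuous family, we transport the marking and all branches of logarithms by continuity. The monodromy then depends only on the point of $\cV$, the coordinates $\zeta_{j}$ and $e^{\kappa}$.

\begin{proof}[Proof of Theorem \ref{thm-deform}]
We perform the same operations on $\hat{C}$ and $\hat{C}'$.

\textbf{Step 1.} We widen the edges.

Initially the two curves belonging to each edge coincide. We choose the branches $w_{\sigma}$ so that the initial parameters $z_{e}^{0}$ are the same for both structures. By Lemma \ref{lem-edge}, the parameters
\[
z_{e}=z_{e}^{0}+ish_{e},\qquad0\leq s\leq2\pi N,
\]
are allowed for every positive integer $N$. By (\ref{switch}) and (\ref{mult}), the relations $m_{1}=m_{2}$ and $|m_{1}|>1$ persist. At $s=2\pi N$, we are again over the point $p_{0}\in\cV$.

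\textbf{Step 2.} We move the vertices.

Let $p_{t}=(a_{v}(t),x_{e}(t))$ be the path of Lemma \ref{lem-path}. For each polygon, choose an isotopy $H_{t}$ of $\CP$, with $H_{0}=\mathrm{id}$, which near each of its values $a_{v}(0)$ is the translation taking $a_{v}(0)$ to $a_{v}(t)$. Compose the developing maps of this polygon in $\hat{C}$ and in $\hat{C}'$ with $H_{t}$. The new maps are admissible, and both have the values $a_{v}(t)$.

Let $z_{e}(t)$ be the continuous logarithm of $x_{e}(t)$ with $z_{e}(0)=z_{e}^{0}$. The imaginary parts of all the curves $w_{\sigma}(\sigma)$ are bounded uniformly in $t\in[0,1]$, and the bound does not involve $N$. We now choose $N$ so large that $z_{e}(t)+2\pi iNh_{e}$ is allowed for all $e$ and $t$, for both structures.

Steps 1 and 2 give two continuous families of projective structures on $\Sigma$, parametrized by a compact interval. They start at $\hat{C}$ and $\hat{C}'$, and they lie over the same path from $p_{0}$ to $p_{1}$ in $\cV$. Along this path, $m_{1}=m_{2}\neq1$. In each family, $\ell_{1}-\ell_{2}$ is continuous, takes values in $2\pi i\mathbb{Z}$, and vanishes initially. So $\ell_{1}=\ell_{2}$ throughout. We denote this number by $\ell$ in the first family and by $\ell'$ in the second.

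\textbf{Step 3.} We close the surfaces.

Choose $\zeta_{1},\zeta_{2}$ continuously along the path in $\cV$, starting with the coordinates used to define $\hat{C}$ and $\hat{C}'$. By compactness, the constant $K$ in Lemma \ref{lem-end} can be chosen uniformly for both families. Since $\im\ell>0$ and $\im\ell'>0$, one large real number $\kappa_{0}$ satisfies (\ref{kappa}) for all members of both families. Closing with $\kappa=\kappa_{0}$ gives a path in $\cP\times\cP$ along which the two monodromies are equal.

The initial pair of this path is joined to $(C,C')$. Indeed, closing $\hat{C}$ with a real $\kappa$ amounts to inserting into $C$ the annulus between $w(\tilde{\gamma})$ and $w(\tilde{\gamma})+\kappa$. This is possible for every $\kappa\geq0$, because $w(\tilde{\gamma})$ is a graph over the imaginary axis. The same holds for $C'$, and the two monodromies agree for each $\kappa$.

At the final pair, the flat bundle on $\Sigma$ is the restriction of the bundle of $\rho^{\ast}$. The latter is recovered by an identification $\zeta_{1}\zeta_{2}=x^{\ast}$, for some $x^{\ast}\in\C^{\ast}$. Here $\re\ell=\re\ell'=\log|m_{1}|>0$. So $\kappa_{1}=\log x^{\ast}-2\pi ik$ satisfies (\ref{kappa}) for both $\ell$ and $\ell'$ when the integer $k$ is large. Condition (\ref{kappa}) is convex, so we can move $\kappa$ along the segment from $\kappa_{0}$ to $\kappa_{1}$. By (\ref{close}), we arrive at a pair with monodromy $\rho^{\ast}$.

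The whole path starts at $(C,C')\in\cQ$, so it lies in $\cQ$.
\end{proof}

\section{Correspondence between components and multicurves}

By Theorem B, the pairs with monodromy $\rho_{Z}$ are the pairs $(\Gr_{\alpha}Z,\Gr_{\beta}Z)$ with $\alpha\neq\beta$. Since $\cT$ is connected, the component containing such a pair does not depend on $Z$. We denote it by $[\alpha,\beta]$. For nonempty multicurves, we write $F\sim F'$ if $[\emptyset,F]=[\emptyset,F']$. This relation is invariant under the mapping class group $\Mod(S)$.

\begin{theorem}
\label{thm-class}Every $[\alpha,\beta]$ is of the form $[\emptyset,F]$. If $g\geq3$, one can take $F=c$ or $F=2c$ with $c$ nonseparating, and $\chi$ is a bijection from these components onto $\operatorname{Hom}(\Gamma,\{\pm1\})$. If $g=2$, there are exactly $32$ such components.
\end{theorem}

\subsection{Simultaneous grafting}

Let $\gamma$ be a simple closed geodesic on $Z$, and let $\alpha$ be a geodesic multicurve which never crosses $\gamma$ at a right angle. Draw a component of multiplicity $k$ as $k$ parallel curves. Let $\alpha\ast\gamma$ be obtained from $\alpha\cup\gamma$ by resolving each crossing so that the two obtuse corners are rounded off. If the intersection number $i(\alpha,\gamma)$ is zero, then $\alpha\ast\gamma=\alpha+\gamma$.

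\begin{lemma}
\label{lem-graft}There is a path $C_{s}\in\cP$, $0\leq s\leq2\pi$, from $\Gr_{\alpha}Z$ to $\Gr_{\alpha\ast\gamma}Z$, such that $\hol(C_{s})$ is obtained from $\rho_{Z}$ by bending along $\gamma$ through the angle $s$. In particular, $\hol(C_{s})$ is independent of $\alpha$.
\end{lemma}

\begin{proof}
If $i(\alpha,\gamma)=0$, we insert a sector of angle $s$ along each lift of $\gamma$. So assume $i(\alpha,\gamma)>0$, and let $i\mathbb{R}_{+}$ be a lift of $\gamma$.

Let $A$ be a lift of $\alpha$, of multiplicity $k$, which crosses $i\mathbb{R}_{+}$ at $p$. Its endpoints $a<0<b$ satisfy $|a|\neq b$, so $|\zeta|$ is strictly monotone along $A$. The circle $|\zeta|=|p|$ therefore meets $A$ only at $p$, and transversally. Going $k$ times around this circle, in the appropriate direction, we cross the $k$ slit spheres inserted along $A$.

Add these detours to $i\mathbb{R}_{+}$ at all crossings. We obtain a simple loop in $\Gr_{\alpha}Z$, isotopic to $\gamma$, along whose lift $|f|$ is nondecreasing. A small perturbation gives a simple loop $c$ along whose lift $|f|$ is strictly increasing. This lift develops onto a curve $\tilde{c}=\{e^{x+i\varphi(x)}:x\in\mathbb{R}\}$.

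Cut along $c$ and insert the quotient of the strip
\[
\{x+iy:\varphi(x)\leq y\leq\varphi(x)+s\},
\]
with the developing map $\exp$. The marking is given by collapsing the vertical segments. This defines $C_{s}$. Across $\tilde{c}$ the developing map is changed by the rotation $\zeta\mapsto e^{is}\zeta$, which proves the assertion on $\hol(C_{s})$.

The monodromy of $C_{2\pi}$ is $\rho_{Z}$, and we identify this structure by Theorem B. The curve $\tilde{c}$ meets the lower half plane in arcs $\delta_{j}$, $j\in\mathbb{Z}$, one for each strand of $\alpha$ crossing $i\mathbb{R}_{+}$. These arcs are ordered by their distance from $0$. The $j$-th strand corresponds to a copy of the lower half plane, which $\delta_{j}$ cuts into an inner and an outer part. Each part contains one end of the strand.

The inserted strip is a copy of $\C^{\ast}\setminus\tilde{c}$. It meets the lower half plane in the regions between $\delta_{j}$ and $\delta_{j+1}$. In $C_{2\pi}$, such a region joins the inner part of the $j$-th copy to the outer part of the $(j+1)$-th copy. So a core of the new annuli comes in along the $j$-th strand, follows $i\mathbb{R}_{+}$, and goes out along the next strand, always in the direction of increasing $|\zeta|$. These cores form $\alpha\ast\gamma$.
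\end{proof}

Applying Lemma \ref{lem-graft} to two multicurves on the same $Z$, we obtain
\begin{equation}
[\alpha,\beta]=[\alpha\ast\gamma,\beta\ast\gamma]. \label{star}
\end{equation}

Let $D_{\gamma}^{+}\alpha$ be the resolution in which every strand of $\alpha$ turns left on reaching $\gamma$. Let $D_{\gamma}^{-}\alpha$ be the one in which every strand turns right. If $m=i(\alpha,\gamma)>0$, these operations cut along $\gamma$ and shift the $m$ strands by one step. They are then inverse to each other, they preserve $m$, and $(D_{\gamma}^{+})^{m}\alpha=T_{\gamma}\alpha$, where $T_{\gamma}$ is the left Dehn twist. If $m=0$, then $D_{\gamma}^{\pm}\alpha=\alpha+\gamma$.

Both resolutions occur in (\ref{star}). To see this, twist $Z$ along $\gamma$ by the amount $t$. Consider the two components of the complement of the lifts of $\gamma$ which are adjacent to $i\mathbb{R}_{+}$. We may keep the left one fixed, and then the right one is multiplied by $e^{t}$. The endpoint $a$ of a given crossing lift is either a fixed ideal point of the left component, or lies behind a fixed one of its other boundary geodesics. So $a$ stays in a compact subset of $(-\infty,0)$. Likewise $e^{-t}b$ stays in a compact subset of $(0,\infty)$. Hence all crossings of $\alpha$ and $\beta$ have $|a|<b$ for $t\gg0$, and $|a|>b$ for $t\ll0$. Therefore
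\begin{equation}
[\alpha,\beta]=[D_{\gamma}^{+}\alpha,D_{\gamma}^{+}\beta]=[D_{\gamma}^{-}\alpha,D_{\gamma}^{-}\beta]. \label{rule}
\end{equation}

\begin{lemma}
\label{lem-reduce}(i) If $i(\alpha,\gamma)=0$ and $i(\beta,\gamma)>0$, then $[\alpha+\gamma,\beta]=[\alpha,D_{\gamma}^{\pm}\beta]$ for both signs.

(ii) Suppose that $\alpha+\beta+\gamma$ is a multicurve and that $\gamma$ occurs in neither $\alpha$ nor $\beta$. Then $[\alpha+k\gamma,\beta]=[\alpha,\beta+k\gamma]$ for $k\geq1$.

(iii) Every $[\alpha,\beta]$ is of the form $[\emptyset,F]$.
\end{lemma}

\begin{proof}
(i) Apply (\ref{rule}), with the sign $\mp$, to the right-hand side.

(ii) There is a one-holed torus or a four-holed sphere, disjoint from $\alpha$ and $\beta$, in which $\gamma$ is non-peripheral. Choose a curve $\delta$ in it which meets $\gamma$ once or twice, respectively. Then $\eta=D_{\delta}^{+}(k\gamma)$ is connected, since it has the slope $(k,\pm1)$ with respect to $\gamma,\delta$. Also $\eta$ crosses $\delta$. By (\ref{rule}) and (i),
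\[
[\alpha+k\gamma,\beta]=[\alpha+\eta,\beta+\delta]=[\alpha,\beta+D_{\eta}^{+}\delta].
\]
Finally, $D_{\eta}^{+}\delta=D_{\delta}^{-}\eta=k\gamma$.

(iii) By (i), we can remove a component of $\alpha$ which crosses $\beta$. By (\ref{rule}), we can remove a common component from both multicurves. When neither is possible and $\alpha\neq\emptyset$, (ii) applies. Each operation decreases the number of components of $\alpha$.
\end{proof}

\subsection{Three moves}

\begin{lemma}
\label{lem-moves}Let $F$ be a nonempty multicurve and $\gamma$ an essential simple closed curve.

(i) If $i(F,\gamma)>0$, then $F\sim(D_{\gamma}^{+})^{2}F$. Consequently, $F\sim T_{\gamma}^{2}F$ always holds, and $F\sim T_{\gamma}F$ if $i(F,\gamma)$ is even.

(ii) If $i(F,\gamma)=0$, then $F\sim F+2\gamma$.

(iii) Let $W\subset S$ be a four-holed sphere with essential boundary curves $a,b,a',b'$, such that $a+b\neq a'+b'$ as multicurves. Let $c\subset W$ separate $a,b$ from $a',b'$. Then $F_{0}+c\sim F_{0}+a+b$ for every multicurve $F_{0}$, possibly empty, which is disjoint from the interior of $W$.
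\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem-reduce} (i), both $[\emptyset,F]$ and $[\emptyset,(D_{\gamma}^{+})^{2}F]$ equal $[\gamma,D_{\gamma}^{+}F]$.

(ii) Choose a curve $\delta$ crossing both $F$ and $\gamma$, with all curves in minimal position. Put $k=2i(F,\delta)$. Resolving the crossings of $F$ with $k$ parallel copies of $\delta$ by left turns gives $(D_{\delta}^{+})^{k}F=T_{\delta}^{2}F$. As drawn, this multicurve meets $\gamma$ in $k\,i(\delta,\gamma)$ points. Since $i(F,\gamma)=0$, this is the minimal number by \cite[Proposition 3.4]{FM}. Resolving next its crossings with two copies of $\gamma$, we get
\[
(D_{\gamma}^{-})^{2}(D_{\delta}^{+})^{k}F=(D_{\delta}^{+})^{k}(F+2\gamma).
\]
Since $k$ is even, the assertion follows from (i).

(iii) Choose $\gamma\subset W$ with $i(\gamma,c)=2$, and let $\beta=D_{\gamma}^{+}c$. The curves $\beta$ and $\gamma$ cross at two points $P_{1},P_{2}$. They cut $W$ into four bigons, each with one hole, and the bigons around $a$ and $b$ are opposite. On a hyperbolic surface $Z$, let $\theta_{k}$ be their common angle at $P_{k}$. We claim that $Z$ can be chosen with both $\theta_{1}$ and $\theta_{2}$ obtuse.

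Write $\tau(x)$ for the hyperbolic cosine of half the length of a closed geodesic $x$. Let $c_{1}$ be the resolution of $\beta\cup\gamma$ which rounds off the corners around $a,b$ at $P_{1}$ and the corners around $a',b'$ at $P_{2}$. Resolving only $P_{1}$ in this way gives a figure eight curve in the pair of pants bounded by $a,b,c_{1}$. Resolving only $P_{2}$ gives one in the pair of pants bounded by $a',b',c_{1}$.

We compute $\tau$ of these two curves in two ways: as a product of two hyperbolic elements with crossing axes, and by the formula for a figure eight geodesic (see \cite{Buser}). With $B=\sqrt{(\tau(\beta)^{2}-1)(\tau(\gamma)^{2}-1)}$, this gives
\begin{align*}
\tau(\beta)\tau(\gamma)-B\cos\theta_{1}&=2\tau(a)\tau(b)+\tau(c_{1}),\\
\tau(\beta)\tau(\gamma)+B\cos\theta_{2}&=2\tau(a')\tau(b')+\tau(c_{1}).
\end{align*}
Some curve occurs more often in $a+b$ than in $a'+b'$. Making it long in Fenchel--Nielsen coordinates, we arrange that $\tau(a)\tau(b)>\tau(a')\tau(b')$. Then $\cos\theta_{1}+\cos\theta_{2}<0$, and this remains true when we twist along $\gamma$.

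For large twists in the two directions, $\beta\ast\gamma$ equals $D_{\gamma}^{+}\beta$ and $D_{\gamma}^{-}\beta$. So the signs of $(\cos\theta_{1},\cos\theta_{2})$ are $(+,-)$ at one extreme and $(-,+)$ at the other. In between we have $\cos\theta_{1}=\cos\theta_{2}<0$ somewhere. This proves the claim.

For this $Z$ we have $\beta\ast\gamma=a+b$. By (\ref{rule}), (\ref{star}) and Lemma \ref{lem-reduce} (ii),
\[
[\emptyset,F_{0}+c]=[\gamma,F_{0}+\beta]=[2\gamma,F_{0}+a+b]=[\emptyset,F_{0}+a+b+2\gamma].
\]
We remove $2\gamma$ by (ii).
\end{proof}

\begin{remark}
\label{rmk}If $a+b=a'+b'$ in (iii), then $S\setminus W$ consists of two annuli, so $g=2$. Thus the hypothesis $a+b\neq a'+b'$ is automatic for $g\geq3$. Also, (ii) gives $2\gamma\sim2\gamma+2\gamma'\sim2\gamma'$ for disjoint curves $\gamma,\gamma'$. Since the curve complex is connected, all multicurves $2\gamma$ are equivalent, for every $g\geq2$.
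\end{remark}

We need one fact about mapping class groups.\medskip

\noindent\textbf{Theorem E.} \cite{Humphries} \emph{For $g\geq3$, the kernel of $\Mod(S)\to Sp(2g,\mathbb{Z}/2)$ is generated by the squares of Dehn twists.}\medskip

\begin{proof}[Proof of Theorem \ref{thm-class}]
By Lemma \ref{lem-reduce} (iii), it remains to classify nonempty multicurves up to $\sim$.

\textbf{Step 1.} Let $g\geq3$. We prove that every class contains a nonseparating curve or twice such a curve.

Take $F$ with the fewest components in its class. If $F=2\gamma$, we are done by Remark \ref{rmk}. Otherwise, by Lemma \ref{lem-moves} (ii), $F$ has no parallel components. So every complementary region has negative Euler characteristic.

No region is a pair of pants. Indeed, suppose $R$ is one. It has a boundary circle $c$ whose other side lies in a different region. Let $a,b$ be the other two boundary circles of $R$. The union of $R$ with a pair of pants on the other side of $c$ is a four-holed sphere. Lemma \ref{lem-moves} (iii) gives $F\sim F-c+a+b$. The latter multicurve contains $2b$, which we can remove. This contradicts minimality.

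If $F$ has more than one component, then some region has two different components $a,b$ of $F$ on its boundary. This region is not a pair of pants, so it contains a four-holed sphere with essential boundary including $a$ and $b$. Lemma \ref{lem-moves} (iii) replaces $a+b$ by one curve, again a contradiction. Thus $F$ is a single curve $c$.

Suppose that $c$ cuts off a subsurface of genus $h$. If $h=1$, then Lemma \ref{lem-moves} (iii) gives $c\sim2a$, with $a$ nonseparating. If $h>1$, then $c$ bounds a pair of pants together with curves $c',c''$ which cut off subsurfaces of genus $1$ and $h-1$. Hence
\[
c\sim c'+c''\sim2a+c''\sim c'',
\]
and we conclude by induction on $h$.

\textbf{Step 2.} We finish the case $g\geq3$.

Join $Z$ to $\Gr_{F}Z$ by inserting sectors of increasing angle. The rotation by $s$ lifts to $\operatorname{diag}(e^{is/2},e^{-is/2})$, which is $-I$ for $s=2\pi$. Hence
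\[
\chi(Z,\Gr_{F}Z)(\delta)=(-1)^{i(F,\delta)},\qquad\delta\in\Gamma.
\]
So $\chi$ is Poincar\'{e} dual to the class of $F$ in $H_{1}(S;\mathbb{Z}/2)$, and it takes every value. By Step 1 and Remark \ref{rmk}, it remains to prove $c\sim c'$ for nonseparating curves with the same class $v$.

Let $G$ be the stabilizer of the $\sim$-class of $c$ in $\Mod(S)$. By Lemma \ref{lem-moves} (i) and Theorem E, $G$ contains the kernel of $\Mod(S)\to Sp(2g,\mathbb{Z}/2)$, and its image contains the transvections along all vectors orthogonal to $v$. These transvections generate the stabilizer of $v$. Therefore any mapping class taking $c$ to $c'$ lies in $G$.

\textbf{Step 3.} Let $g=2$. We construct a finer invariant.

The hyperelliptic involution fixes every point of $\cT$ and every holomorphic quadratic differential. So it is an automorphism of every projective structure. Thus $\rho$ extends to the orbifold fundamental group $\hat{\Gamma}$ of the quotient. The extension is determined by $\rho$, since a non-elementary group has trivial centralizer.

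The six Weierstrass points give involutions $s_{1},\dots,s_{6}\in\hat{\Gamma}$. The developing map sends the fixed point of $s_{k}$ to one of the two fixed points of $\rho(s_{k})$. Let $\nu(C,C')\subset\{1,\dots,6\}$ be the set of indices for which $C$ and $C'$ give different fixed points. It is locally constant on $\cB$.

Consider $(Z,\Gr_{F}Z)$. At a Weierstrass point not lying on $F$, the two developing maps agree. If the point lies on a geodesic of multiplicity $m$, the fixed point of the involution is the center of the inserted piece. Its image is rotated by the angle $m\pi$ about the endpoints of the geodesic. So $\nu(F):=\nu(Z,\Gr_{F}Z)$ is the set of Weierstrass points on the components of odd multiplicity.

A nonseparating simple closed geodesic contains exactly two Weierstrass points, and a separating one contains none \cite{HS}. Also $\Mod(S)$ acts on these points as the full symmetric group $S_{6}$. Hence the values of $\nu(F)$ are exactly the $32$ subsets of even cardinality.

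\textbf{Step 4.} We prove that $\nu(F)$ determines the class of $F$.

By Lemma \ref{lem-moves} (ii), we may assume that $F=2\gamma$ or that $F$ has no parallel components. In the second case, suppose that $F$ contains a separating curve $c$. Choose nonseparating curves $a,a'$ on its two sides which do not cross $F$. Lemma \ref{lem-moves} (iii), applied to $S\setminus(a\cup a')$, gives $F\sim F-c+2a$.

Thus every class contains $2a$, or a union of one, two or three distinct nonseparating curves. These cases have $|\nu|=0,2,4,6$. The first case is a single class by Remark \ref{rmk}. In each of the others, the multicurves form one orbit of $\Mod(S)$.

Let $G$ be the stabilizer of the class of such an $F$. The group $\Mod(S)$ is generated by five Dehn twists satisfying the braid relations. So its quotient by the squares of Dehn twists is a quotient of $S_{6}$. It follows that these squares generate the kernel of $\Mod(S)\to S_{6}$, and this kernel lies in $G$.

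The twist along a geodesic $\gamma$ through the Weierstrass points $k,l$ induces the transposition $(k\,l)$. The hyperelliptic involution pairs off the points of $F\cap\gamma$ which are not Weierstrass points, so
\[
i(F,\gamma)\equiv|\nu(F)\cap\{k,l\}|\pmod2.
\]
By Lemma \ref{lem-moves} (i), the image of $G$ contains all transpositions preserving $\nu(F)$. Hence $G$ contains every mapping class preserving $\nu(F)$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) By Theorems \ref{thm-deform} and \ref{thm-class}, the components of $\cB$ are classified by $\chi$ if $g\geq3$, and by $\nu$ if $g=2$. Both invariants are symmetric in $C$ and $C'$.

(ii) The pairs with the same linear monodromy form the connected complex manifold $\chi^{-1}(1)$. The pairs $(Z,\Gr_{2c}Z)$ form a totally real submanifold of maximal dimension in it, because $\hol$ identifies them with the Fuchsian characters. The holomorphic function $\Phi(C)-\Phi(C')$ vanishes on this submanifold, and hence on all of $\chi^{-1}(1)$.
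\end{proof}

\end{document}
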